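\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\eqd}{\stackrel{d}{=}}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\vol}{vol}

\title{Polar sets for the non-uniqueness times of the KPZ fixed point}
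\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sT_k$ be the set of times at which the KPZ fixed point has exactly $k$ maximizers. Dauvergne proved that $\sT_2,\sT_3,\sT_4$ have Hausdorff dimensions $2/3,1/3,0$, and conjectured that $\sT_4$ is empty. We prove this conjecture. More generally, for every $k\ge2$ we determine which deterministic sets of times meet $\sT_k$. A Borel set almost surely meets $\sT_k$ if it has positive Riesz capacity of order $(k-1)/3$, and almost surely misses $\sT_k$ otherwise. The same criterion holds for ties between local maxima, with no decay assumption on the initial condition.
\end{abstract}

\maketitle

\section{Introduction}

The KPZ fixed point is the Markov process that is expected to describe, at large scales, every growing interface in the Kardar--Parisi--Zhang universality class. It was constructed by Matetski, Quastel and Remenik \cite{MQR}, and it solves a variational problem in the directed landscape of Dauvergne, Ortmann and Vir\'ag \cite{DOV}. It is locally Brownian in space and H\"older-$1/3^-$ in time. This paper is about the exceptional times at which several of its peaks have the same height.

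An \textbf{initial condition} is an upper semicontinuous function $h_0:\R\to\R\cup\{-\infty\}$, not identically $-\infty$, with $h_0(x)\le A(1+|x|)$ for some $A$. We write $\fh_t$ for the KPZ fixed point started from $h_0$. Statements about global maxima need the assumption
\begin{equation}\label{E:max}
\P(\fh_t\text{ attains a maximum for every }t>0)=1.
\end{equation}
It holds, for example, when $h_0(x)/\log^{2/3}|x|\to-\infty$ as $|x|\to\infty$ \cite[Lemma 3.1, Corollary 3.3]{Dau}.

\subsection{Non-uniqueness times and capacity}

Johansson \cite{Joh} conjectured that the parabolic Airy process has a unique maximizer, and Corwin and Hammond \cite{CH} proved this. Under \eqref{E:max}, the same holds for $\fh_t$ at any fixed time. Let $\sT_k(h_0)$ and $\sT_{\ge k}(h_0)$ be the sets of $t>0$ at which $\fh_t$ has exactly $k$, respectively at least $k$, maximizers.

Corwin, Hammond, Hegde and Matetski \cite{CHHM} began the study of these sets and proved that $\dim\sT_{\ge2}\le2/3$ for a class of initial conditions. Dauvergne \cite[Theorem 1.3]{Dau} then showed under \eqref{E:max} that, almost surely, $\sT_2$ and $\sT_3$ have dimensions $2/3$ and $1/3$ in every interval, $\dim\sT_4=0$, and $\sT_{\ge5}=\emptyset$. He proved that $\sT_4$ is either empty or dense, and conjectured that it is empty, noting that the authors of \cite{CHHM} expected the same. Our first result settles this critical case.

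\begin{theorem}\label{T:four}
If $h_0$ satisfies \eqref{E:max}, then almost surely $\fh_t$ has at most three maximizers for every $t>0$.
\end{theorem}

Theorem \ref{T:four} is one case of an exact criterion. For a finite measure $\mu$ and a Borel set $E\subset\R$, let
$$
\sI_\al(\mu)=\iint\frac{\mu(ds)\mu(dt)}{|t-s|^{\al}},\qquad
\Capa_\al(E)=\sup\{1/\sI_\al(\mu):\mu(E)=\mu(\R)=1\}.
$$

\begin{theorem}\label{T:main}
Let $h_0$ satisfy \eqref{E:max}, let $k\ge2$, and let $E\subset(0,\infty)$ be Borel. Then
$$
\P(\sT_k(h_0)\cap E\ne\emptyset)=
\begin{cases}1&\text{if }\Capa_{(k-1)/3}(E)>0,\\0&\text{if }\Capa_{(k-1)/3}(E)=0.\end{cases}
$$
The same holds for $\sT_{\ge k}(h_0)$.
\end{theorem}

Since $\Capa_\al(\R)=0$ for $\al\ge1$, Theorem \ref{T:main} contains Theorem \ref{T:four}. It also decides the critical cases for $k=2,3$. For instance, $\sT_2$ misses any fixed set of finite $1/3$-dimensional Hausdorff measure. The next corollary extends the dimension formulas of \cite{Dau} from intervals to all Borel sets.

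\begin{corollary}\label{C:dim}
Let $h_0$ satisfy \eqref{E:max}, let $k\in\{2,3\}$, and let $E\subset(0,\infty)$ be Borel with $\dim E>(k-1)/3$. Then almost surely $\dim(\sT_k(h_0)\cap E)=\dim E-(k-1)/3$.
\end{corollary}

Assumption \eqref{E:max} can be dropped if we pass to local maxima. Let $\sU_k(h_0)$ be the set of $t>0$ at which $\fh_t$ has at least $k$ strict local maxima of a common height.

\begin{theorem}\label{T:local}
For every initial condition $h_0$, the dichotomy in Theorem \ref{T:main} holds for $\sU_k(h_0)$. In particular, almost surely there is no time at which four strict local maxima have the same height.
\end{theorem}

We do not address the exact Hausdorff measure of $\sT_2$ and $\sT_3$, or the question in \cite{Dau} about distinct geodesics ending at the same maximizer.

\subsection{Proof sketch}

Over short times, $k$ separated peaks evolve independently, and each one looks like the maximum $M(t)$ of the fixed point started from a negative Bessel-$3$ process. Take independent copies $M_1,\dots,M_k$ of $M$ and form the curve $X=(M_i-M_k)_{i<k}$ in $\R^{k-1}$. A tie occurs when $X$ hits a point determined by the initial heights of the peaks. This point has a density, so the problem is to decide when $X(E)$ has positive volume. We prove that $\E\vol X(E)$ is comparable to $\Capa_{(k-1)/3}(E)$.

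This requires upper and lower density estimates for $M$. Both come from shear invariance. Shearing a time slice of the landscape preserves the law of $M$ but changes its value in a semiconvex way. No Fredholm determinants are needed.

The main obstacle is that $X$ is not Markov. When $X$ first hits a point, the underlying profiles may be atypical, and our lower density estimate applies only at scales where they are sharply peaked. We show that such scales have positive frequency along any given list of scales, with a failure probability small enough to survive conditioning on a hit.

\subsection{Some related work}

From \cite{Dau} we take the stationarity of the Bessel initial condition, the finiteness of the number of maximizers, and the idea of coupling separated peaks to independent landscapes. As in that paper, we move between initial conditions using the theorem of Sarkar and Vir\'ag \cite{SV}. The density bound in \cite[Proposition 6.4]{Dau} leads to subpolynomial losses, which do not affect dimensions but are too large for a capacity criterion. Linear perturbations of a maximum were used by Pimentel \cite{Pim} to prove uniqueness of the maximizer.

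For Brownian motion and the Brownian sheet, the relation between the volume of an image and capacity is due to Hawkes, Kahane and Khoshnevisan; see \cite{Kho} and its references. The first hitting time argument in Section \ref{S:volume} adapts the classical one for Markov processes. Deducing polarity from a null range goes back to L\'evy's treatment of planar Brownian motion. It has been developed for Gaussian fields in the critical dimension in \cite{Tal,DMX,HLX}.

\subsection{Brief outline of the paper}

Section \ref{S:prelim} collects the results we use. Section \ref{S:density} proves the density estimates and Section \ref{S:volume} the volume estimate. Sections \ref{S:upper} and \ref{S:lower} prove the two halves of the criterion. The appendix constructs a coupling of landscapes.

\section{Preliminaries}\label{S:prelim}

All probability spaces are complete, and all Brownian motions have variance $2$. Constants $c,C>0$ may change from line to line.

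\subsection{The directed landscape}

The directed landscape is a random continuous function $\sL(x,s;y,t)$, defined for $s<t$. We realize the KPZ fixed point as
$$
\fh_t(y)=\sup_x\ h_0(x)+\sL(x,0;y,t).
$$
We use the following facts from \cite{DOV}; see in particular Lemma 10.2 and Corollary 10.7 there.
\begin{enumerate}[label=(L\arabic*)]
\item For $s<r<t$ we have $\sL(x,s;y,t)=\max_z\sL(x,s;z,r)+\sL(z,r;y,t)$. The restrictions of $\sL$ to non-overlapping time intervals are independent.
\item The law of $\sL$ is invariant under shifts of space and time, and under the rescaling $q^{-1}\sL(q^2x,q^3s;q^2y,q^3t)$. For fixed $s<t$, the law of $\sL(x,s;y,t)+(x-y)^2/(t-s)$ is invariant under all translations of $(x,y)\in\R^2$.
\item $\sL(0,0;0,1)$ has the GUE Tracy--Widom law, whose mean is negative.
\item For each $T$ there is a random $\Lambda_0$, with all exponential moments finite, such that for all $0\le s<t\le T$ and all $x,y$,
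$$
|\sL(x,s;y,t)+(x-y)^2/(t-s)|\le\Lambda_0(t-s)^{1/4}\log^2(2+|x|+|y|).
$$
\end{enumerate}
By (L1), continuity and approximation by discrete stopping times, the landscape after a stopping time is a fresh landscape independent of the past. The same holds for several independent landscapes and a common stopping time.

We have $\log^2(2+|x|+|y|)\le C\log^2(2+|x|\wedge|y|)+C|x-y|$. So (L4) gives a random $\Lambda\ge1$, with all moments finite, such that for $0\le s<t\le T$,
\begin{equation}\label{E:shape}
-\frac{2(x-y)^2}{t-s}-w\le\sL(x,s;y,t)\le-\frac{(x-y)^2}{2(t-s)}+w,
\end{equation}
where $w=\Lambda(t-s)^{1/4}\log^2(2+|x|\wedge|y|)$. It follows that $\fh_t(y)$ is jointly continuous for $t>0$ and is bounded above by a random multiple of $1+|y|$ for $t\le T$. Under \eqref{E:max} we also have, by \cite[Lemma 3.2, Corollary 3.3]{Dau},
\begin{equation}\label{E:decay}
\lim_{|y|\to\infty}\sup_{t\in[a,b]}\fh_t(y)=-\infty\quad\text{almost surely, for }0<a<b.
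\end{equation}

The next lemma is deterministic, given \eqref{E:shape}.

\begin{lemma}\label{L:local}
Let $0\le s_n<t_n\le T$ with $t_n-s_n\to0$. Let $f_n$ be continuous, with $f_n(x)\le A(1+|x|)$ and $f_n\to f$ locally uniformly. Let $J$ be a compact interval with $\max_Jf>\max_{\partial J}f$, and set
$$
g_n(y)=\sup_{x\in\R}f_n(x)+\sL(x,s_n;y,t_n),\qquad g_n^J(y)=\max_{x\in J}f_n(x)+\sL(x,s_n;y,t_n).
$$
\begin{enumerate}[label=(\roman*)]
\item For large $n$, the functions $g_n$ and $g_n^J$ have the same maximum and the same maximizers over $J$. These maximizers are interior to $J$.
\item Suppose also that $f_n(x)\le A-|x|^{1/4}/A$, and that $f<\max_Jf$ outside $J$. Then for large $n$ these are the global maximum and maximizers of $g_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{E:shape}, uniformly for $y$ in a compact set, the supremum defining $g_n(y)$ is attained within $o(1)$ of $y$, and $g_n(y)\to f(y)$. So for large $n$ the maximizers of $g_n$ over $J$ lie in a fixed compact subset of the interior of $J$, on which $g_n=g_n^J$. As $g_n^J\le g_n$ everywhere, (i) follows. In the setting of (ii), \eqref{E:shape} shows that $g_n(y)\to-\infty$ as $|y|\to\infty$, uniformly in $n$. Together with locally uniform convergence, this gives (ii).
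\end{proof}

We also need a version of \cite[Proposition 2.6]{Dau} that holds for all starting times at once. It is proved in the appendix.

\begin{lemma}\label{L:couple}
Let $J_1,\dots,J_k$ be disjoint compact intervals. There is a coupling of landscapes $\sL,\sL_1,\dots,\sL_k$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\sL_1,\dots,\sL_k$ are independent.
\item For rational $s$, the restrictions of $(\sL,\sL_1,\dots,\sL_k)$ to times before $s$ and to times after $s$ are independent.
\item Almost surely, for each $T$ there is $\ep>0$ such that $\sL(x,s;y,t)=\sL_i(x,s;y,t)$ whenever $x,y\in J_i$, $0\le s<t\le T$ and $t-s<\ep$.
\end{enumerate}
\end{lemma}

\subsection{Bessel processes and absolute continuity}

Let $R=|W|$ be a two-sided Bessel-$3$ process, where $W$ is a two-sided three-dimensional Brownian motion independent of $\sL$. Given $R(a)$, the minimum of $R$ on $[a,\infty)$ is uniform on $[0,R(a)]$ \cite[Chapter VI]{RY}. Hence $\P(\min_{x\ge a}R(x)\le v)\le Cv/\sqrt a$, and summing over dyadic scales gives
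\begin{equation}\label{E:bessel}
\P\big(R(x)<K|x|^{1/4}\text{ for some }|x|\ge a\big)\le CKa^{-1/4}\qquad(K,a>0).
\end{equation}
We use two further standard facts.
\begin{enumerate}[label=(B\arabic*)]
\item A Bessel-$3$ process started at time $a>0$ from a height $r>Ka^{1/4}$ stays above $Kx^{1/4}$ for all $x\ge a$ with positive probability, and this probability is nondecreasing in $r$. This follows from \eqref{E:bessel}, monotonicity in the starting point, and the support theorem.
\item Let $B$ be a Brownian motion on $J=[a,b]$ with minimizer $Y$. The law of $(Y,B(Y+\cdot)-B(Y))$ has density $1/(R(a-y)R(b-y))$ with respect to $dy\,\P(R|_{J-y}\in\cdot)$, $y\in J$. This is Denisov's decomposition \cite{Den} combined with Imhof's relation \cite{Imh}.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 1.2]{SV}}]\label{T:SV}
For any initial condition, any $t>0$ and any $a<b$, the law of $\fh_t-\fh_t(a)$ on $[a,b]$ is absolutely continuous with respect to that of Brownian motion.
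\end{theorem}

\begin{theorem}[{\cite[Theorem 4.1]{Dau}}]\label{T:stat}
Let $h_0=-R$. For fixed $t>0$, almost surely $\fh_t$ has a unique maximizer $Y$, and $\fh_t(Y+\cdot)-\fh_t(Y)\eqd-R$.
\end{theorem}

\section{Density estimates from shear invariance}\label{S:density}

From now on $k\in\{2,3,4\}$, $d=k-1$ and $\al=d/3$. Define $M(0)=0$ and
$$
M(t)=\sup_{x,y}\ -R(x)+\sL(x,0;y,t).
$$
By \eqref{E:shape} and \eqref{E:bessel}, $M$ is continuous on $[0,\infty)$. By Theorem \ref{T:stat} and (L2), it has stationary increments and $M(q^3\cdot)\eqd qM$.

Let $\chi=\sup\{|x|:R(x)\le|x|^{1/4}\}$, so that $\P(\chi>a)\le Ca^{-1/4}$. For $t\le1$, \eqref{E:shape} gives
\begin{equation}\label{E:moments}
-\Lambda\le M(t)\le\sup_x\big(\Lambda\log^2(2+|x|)-R(x)\big)\le\Lambda\log^2(2+\chi)+C\Lambda^2.
\end{equation}
Thus $\sup_{t\le1}|M(t)|$ has all moments.

For a function $f:\R\to\R\cup\{-\infty\}$ and $\mathbf x=(x_0,\dots,x_n)$, write
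$$
H_f(\mathbf x)=f(x_0)+\sum_{j=1}^n\sL\big(x_{j-1},\tfrac{j-1}n;x_j,\tfrac jn\big).
$$

\begin{lemma}\label{L:shear}
Let $f$ be independent of $\sL$, and let $1\le j\le n$. The law of
$$
M_f^{j}(a)=\sup_{\mathbf x}\ H_f(\mathbf x)+2an(x_j-x_{j-1})-na^2
$$
does not depend on $a\in\R$.
\end{lemma}

\begin{proof}
Write the $j$th slice of $\sL$ as $S(x,y)-n(y-x)^2$, where $S$ is stationary by (L2). The added terms turn this slice into $S(x,y)-n(y-x-a)^2$. Substitute $x_i+a$ for $x_i$ for all $i\ge j$. The $j$th slice becomes $S(x,y+a)-n(y-x)^2$, and the later slices are shifted in space. Each slice keeps its law, and the slices are independent.
\end{proof}

\begin{prop}\label{P:upper-density}
$M(1)$ has a density, which belongs to $L^q(\R)$ for every $1\le q<\infty$.
\end{prop}

\begin{proof}
Write $M=M(1)$. For each $n$, choose measurably a maximizer $\mathbf x$ of $H_{-R}$, so that $H_{-R}(\mathbf x)=M$. Put $\xi_j=x_j-x_{j-1}$ and $D_n=\sum_{j=1}^n\xi_j^2$. We first show that for continuous, compactly supported $g\ge0$,
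\begin{equation}\label{E:ibp}
\E[D_n\,g(M)]\le\frac12\int g.
\end{equation}
Let $\psi(v)=\int_{-\infty}^v(v-u)g(u)du$. Then $\psi''=g$ and $0\le\psi'\le\int g$. Since $M_{-R}^j(a)\ge M+2an\xi_j-na^2$, Lemma \ref{L:shear} gives
$$
\E\psi(M)\ge\E\psi(M+2an\xi_j)-na^2\int g.
$$
Averaging over $\pm a$, we obtain
$$
\E\,\frac{\psi(M+2an\xi_j)+\psi(M-2an\xi_j)-2\psi(M)}{2a^2}\le n\int g.
$$
The integrand is nonnegative and tends to $2n^2\xi_j^2g(M)$ as $a\to0$. Fatou's lemma and a sum over $j$ give \eqref{E:ibp}.

Next we show that $\P(D_n<n^{-3})$ decays faster than any power of $n$. If $D_n<n^{-3}$, then $\sum_j|\xi_j|<1/n$. So all the $x_j$ lie in $[\frac{m-1}n,\frac{m+2}n]$, where $m=\lfloor nx_0\rfloor$. In that case
$$
M\le\Sigma_m:=\sum_{j=1}^n\ \max_{x,y\in[\frac{m-1}n,\frac{m+2}n]}\sL\big(x,\tfrac{j-1}n;y,\tfrac jn\big).
$$
For each fixed $m$, the variable $n^{1/3}\Sigma_m$ is a sum of $n$ independent copies of
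$$
\zeta_n=\max_{x,y\in[0,3n^{-1/3}]}\sL(x,0;y,1).
$$
By (L3), (L4) and dominated convergence, there is $\theta>0$ with $\lim_n\E e^{\theta\zeta_n}<1$. Hence $\P(\Sigma_m\ge-n^{1/3})\le Ce^{-cn}$.

If $|x_0|>\chi$, then $-\Lambda\le M\le\Lambda\log^2(2+|x_0|)-|x_0|^{1/4}$, which forces $|x_0|\le C\Lambda^8$. A union bound over $m$ now gives
$$
\P(D_n<n^{-3})\le\P(\Lambda>n^{1/3})+\P(\chi\vee C\Lambda^8>e^{\sqrt n})+Cne^{\sqrt n-cn},
$$
which has the claimed decay.

Let $N$ be the first $n$ with $D_n\ge n^{-3}$. By \eqref{E:ibp}, the measure $\P(M\in\cdot\,,N=n)$ has a density $p_n\le n^3$. Therefore $\|p_n\|_q\le n^3\P(N=n)^{1/q}$, and this is summable in $n$.
\end{proof}

For the lower estimate we restrict to profiles that resemble a narrow wedge. Let $f$ be continuous with a leftmost maximizer $y$. We call $f$ \textbf{$(\eta,r)$-peaked} if
$$
f(x)\le f(y)-\eta^{-1}r^{1/6}|x-y|^{1/4}\qquad\text{whenever }|x-y|\ge\eta r^{2/3}.
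$$
Equivalently, $r^{-1/3}f(r^{2/3}\cdot)$ is $(\eta,1)$-peaked.

\begin{prop}\label{P:lower-density}
There are $\eta\in(0,1)$ and $c>0$ with the following property. Let $f_1,\dots,f_k$ be $(\eta,r)$-peaked, let $u\in[r,4r]$, and let $\sL_1,\dots,\sL_k$ be independent landscapes. Set
$$
\Delta_i=\sup_{x,y}\big(f_i(x)+\sL_i(x,0;y,u)\big)-\max f_i.
$$
Then $\P(\max_{i,j}|\Delta_i-\Delta_j|\le\ep)\ge c\,\ep^dr^{-\al}$ for all $0<\ep\le cr^{1/3}$.
\end{prop}

\begin{proof}
An $(\eta,r)$-peaked function is $(2\eta,u)$-peaked. By scaling and translation we may therefore assume that $u=1$, and that each $f_i$ is $(\eta,1)$-peaked with leftmost maximizer $0$ and maximum $0$. Use Lemma \ref{L:shear} with $n=1$, and drop the index $j$. It suffices to find $\eta,c$ and $v_0<v_1$ such that every such $f$ satisfies
\begin{equation}\label{E:window}
\P(M_f(0)\in[v,v+\ep])\ge c\ep\qquad\text{whenever }[v,v+\ep]\subset[v_0,v_1].
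\end{equation}
Indeed, we can then sum the $k$th power of this bound over $\lfloor(v_1-v_0)/\ep\rfloor$ non-overlapping windows.

Let $M_*(a)=\sup_y\sL(0,0;y,1)+2ay-a^2$, and let $M^\eta=M_{f^\eta}$, where $f^\eta(x)=-\eta^{-1}|x|^{1/4}\indic(|x|\ge\eta)$. Then $M_*\le M_f\le M^\eta$. By \eqref{E:shape} and continuity, $M^\eta(a)\downarrow M_*(a)$ for each $a$ as $\eta\downarrow0$.

The function $M_*$ is almost surely not constant. To see this, suppose $M_*\equiv v$. A maximizer $y$ for the parameter $a$ gives a supporting line of slope $2y$ to the function $v+a^2$ at $a$, so $y=a$. Then $\sL(0,0;a,1)=v-a^2$ for all $a$, contradicting Theorem \ref{T:SV}.

We can therefore choose $a_0<a_1$ and $v_0<v_1$, then a small $\eta$, and then a large $K$, so that the following event has positive probability:
\begin{itemize}
\item $M^\eta<v_0$ at one of the points $a_0,a_1$, and $M_*>v_1$ at the other;
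\item $|M_*|\le K$ and $|M^\eta|\le K$ on $[a_0-1,a_1+1]$.
\end{itemize}
This event does not depend on $f$. The function $M_f(a)+a^2$ is convex, so on this event $M_f$ is Lipschitz on $[a_0,a_1]$ with a deterministic constant $K'$. It also crosses $[v_0,v_1]$. Hence $\{a\in[a_0,a_1]:M_f(a)\in[v,v+\ep]\}$ has length at least $\ep/K'$. Taking expectations and applying Lemma \ref{L:shear} gives \eqref{E:window}.
\end{proof}

\section{The volume of the image}\label{S:volume}

Let $(R_i,\sL_i)$, $1\le i\le k$, be independent copies of $(R,\sL)$. Let $\fh^i$ be the fixed point started from $-R_i$ and driven by $\sL_i$, and put $M_i(t)=\max\fh^i_t$. Define
$$
X(t)=(M_i(t)-M_k(t))_{1\le i\le d}\in\R^d.
$$
On $\R^d$ we use the supremum norm, and $\vol$ denotes Lebesgue measure.

\begin{theorem}\label{T:volume}
There is a constant $C$ such that for all compact $E\subset[0,\infty)$,
$$
\E\vol X(E)\le C\Capa_\al(E)\qquad\text{and}\qquad\E\big[1/\vol X(E)\big]\le C/\Capa_\al(E).
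$$
\end{theorem}

\begin{proof}[Proof of the second inequality]
Let $p$ be the density of $M(1)$. Stationarity of increments, scaling and H\"older's inequality give
$$
\P(|X(t)-X(s)|\le\ep)\le(2\ep)^d\|p\|_k^k\,|t-s|^{-\al},
$$
and $\|p\|_k<\infty$ by Proposition \ref{P:upper-density}. For a probability measure $\mu$ on $E$, let $\phi_\ep(z)=(2\ep)^{-d}\mu\{t:|X(t)-z|\le\ep\}$. Then $\int\phi_\ep=1$, and
$$
\E\int\phi_\ep^2\le(2\ep)^{-d}\iint\P(|X(t)-X(s)|\le2\ep)\,\mu(ds)\mu(dt)\le C\sI_\al(\mu).
$$
By Cauchy--Schwarz, the closed $\ep$-neighbourhood of $X(E)$ has volume at least $1/\int\phi_\ep^2$. Let $\ep\downarrow0$ and optimize over $\mu$.
\end{proof}

The first inequality needs some preparation. Fix $\eta$ as in Proposition \ref{P:lower-density}. Call a time $s$ \textbf{$r$-good} if all of $\fh^1_s,\dots,\fh^k_s$ are $(\eta,r)$-peaked.

\begin{lemma}\label{L:good}
There are $\kappa,C>0$ with the following property. Let $I\subset[0,\infty)$ be an interval, and let $r_1>\dots>r_\ell=|I|$ satisfy $r_j\ge2r_{j+1}$. With probability at least $1-C\ell^{-4}$, every $s\in I$ is $r_j$-good for at least $\kappa\ell$ values of $j$.
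\end{lemma}

\begin{proof}
We may assume that $\ell$ is large. By Theorem \ref{T:stat} and scaling, we may take $I=[0,1]$. We use only the indices $j\le\ell/2$, for which $r_j\ge2^{\ell/2}$. Put $\rho_j=\eta r_j^{2/3}/4$ and
$$
S_j=\{R_i(x)\ge4\eta^{-1}r_j^{1/6}|x|^{1/4}\text{ for all }|x|\ge\rho_j\text{ and all }i\}.
$$

\emph{The event $S_j$ implies goodness.} Outside an event of exponentially small probability in $\ell$, the constants $\Lambda$ in \eqref{E:shape} for the $k$ landscapes are at most $2^{\ell/24}\le r_j^{1/12}$. Suppose this holds and $S_j$ occurs. Let $|y|\ge2\rho_j$. Considering the cases $|x|\ge|y|/2$ and $|x|<|y|/2$, and using that $r_j$ is large, we find
$$
R_i(x)+(x-y)^2/2\ge3\eta^{-1}r_j^{1/6}|y|^{1/4}\qquad\text{for all }x.
$$
Also $\Lambda+\Lambda\log^2(2+|y|)\le r_j^{1/6}|y|^{1/4}$. Since $M_i(s)\ge-\Lambda$, the bound \eqref{E:shape} gives
$$
\fh^i_s(y)\le M_i(s)-2\eta^{-1}r_j^{1/6}|y|^{1/4}\qquad(s\in[0,1],\ |y|\ge2\rho_j).
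$$
So every maximizer $Y$ of $\fh^i_s$ has $|Y|<2\rho_j$. If $|y-Y|\ge4\rho_j$, then $|y|\ge2\rho_j$ and $|y-Y|\le2|y|$. Hence every $s\in I$ is $r_j$-good.

\emph{Many of the events $S_j$ occur.} The halves of the $R_i$ are the norms of $2k$ independent Brownian motions $W:[0,\infty)\to\R^3$. For a constant $K=K(\eta)$, the event $S_j$ says that each of them satisfies $|W(x)|\ge K(\rho_jx)^{1/4}$ for $x\ge\rho_j$. Let $b=\lceil\sqrt\ell\rceil$ and $\lambda=2^{b/3}\ge2$. Let $S_j'$ be the event that each $W$ satisfies
$$
|W(x)-W(\rho_j/\lambda)|\ge(K+1)(\rho_jx)^{1/4}\qquad\text{for }x\in[\rho_j,\lambda\rho_j].
$$
By scaling and (B1), $\P(S_j')\ge c_0$ for some $c_0>0$ independent of $j$ and $\ell$.

On $S_j'\setminus S_j$, some $W$ either has $|W(\rho_j/\lambda)|>\sqrt{\rho_j}$ or violates the bound in $S_j$ beyond $\lambda\rho_j$. So $\P(S_j'\setminus S_j)\le C\lambda^{-1/4}$ by \eqref{E:bessel}.

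Finally, $\rho_j/\rho_{j+b}\ge\lambda^2$. Hence the events $S'_j$ with $j$ in a fixed residue class modulo $b$ are independent. Apply Hoeffding's inequality to each class. With probability at least $1-C\ell e^{-c\sqrt\ell}$, at least $(c_0/2)\lfloor\ell/2\rfloor$ of the events $S_j$ occur.
\end{proof}

\begin{proof}[Proof of the first inequality in Theorem \ref{T:volume}]
Both sides scale in the same way, so assume $E\subset[0,1)$. For $z\in\R^d$, let $\tau_z=\inf\{t\in E:X(t)=z\}$. This is a stopping time, and it is jointly measurable in $z$ and the randomness. Define measures
$$
\nu(B)=\vol\{z:\tau_z\in B\},\qquad\mu=\E\nu,\qquad Q(d\omega,ds)=\P(d\omega)\nu(ds).
$$
Then $\mu$ is carried by $E$, and both $\mu$ and $Q$ have total mass $m=\E\vol X(E)$. We will show that $\sI_\al(\mu)\le Cm$. If $m>0$, this gives $\Capa_\al(E)\ge m^2/\sI_\al(\mu)\ge m/C$, as required.

For an interval $I$ we have $\nu(I)\le(2\sup_{t\in I}|X(t)-X(\inf I)|)^d$. By \eqref{E:moments}, stationarity of increments and scaling,
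\begin{equation}\label{E:nu}
(\E\nu(I)^2)^{1/2}\le C_0|I|^\al,\qquad\text{and so}\qquad\mu(I)\le C_0|I|^\al.
\end{equation}
In particular, $\mu$ has no atoms.

Fix $N$. Below, $I$ ranges over half-open dyadic intervals of length between $2^{-N}$ and $1$, and no constant depends on $N$. For $I=[u,u+r)$, let $I^+=[u+2r,u+4r)$. Let $I_n(s)$ be the dyadic interval of length $2^{-n}$ containing $s$.

\medskip
\emph{Step 1: reduction to balanced intervals.} Set
$$
\sE=\sum_I\frac{\mu(I)^2}{|I|^\al},\qquad\sE^+=\sum_I\frac{\mu(I)\mu(I^+)}{|I|^\al}.
$$
We have $\sum_I\mu(I^+)^2|I|^{-\al}\le4\sE$, and hence $\sE^+\le2\sE$.

For $0\le s<t<1$, let $n=n(s,t)$ be the first level at which $I_n(s)$ and $I_n(t)$ are neither equal nor adjacent. Then $t\in I_n(s)^+$ and $t-s>2^{-n}$. Therefore
\begin{equation}\label{E:energy}
\sI_\al(\mu)\le2\sup_N\sE^+\le4\sup_N\sE.
\end{equation}
The pair $(s,t)$ enters $\sE$ with weight at most $C2^{\al(n\wedge N)}$. By \eqref{E:nu}, the pairs with $n>N$ contribute at most $Cm$ in total. Thus
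\begin{equation}\label{E:EE}
\sE\le C_1\sE^++C_1m.
\end{equation}
Let $\sB$ be the family of intervals with $\mu(I^+)\ge\mu(I)/(2C_1)>0$, and put $\sE_\sB=\sum_{I\in\sB}\mu(I)^2|I|^{-\al}$. By Cauchy--Schwarz,
$$
\sE^+\le\frac{\sE}{2C_1}+2\sqrt{\sE_\sB\,\sE}.
$$
Since $\sE<\infty$, inserting this into \eqref{E:EE} gives $\sE\le C\sE_\sB+Cm$. By \eqref{E:energy}, it remains to show that $\sE_\sB\le Cm$.

\medskip
\emph{Step 2: the contribution of good scales.} Fix $t,z$ and $n\le N$. Let $A_n$ be the event that $\tau_z<\infty$, that $t\in I_n(\tau_z)^+$, and that $\tau_z$ is $2^{-n}$-good. This event is determined at time $\tau_z$, and on it $2^{-n}<t-\tau_z<4\cdot2^{-n}$. In particular, at most two of the $A_n$ can occur together. The strong Markov property and Proposition \ref{P:lower-density} give, for $\ep\le c2^{-N/3}$,
$$
2\,\P(|X(t)-z|\le\ep)\ge c\ep^d\sum_{n\le N}2^{n\al}\P(A_n).
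$$
Integrate against $dz\,\mu(dt)$. The left side becomes $2(2\ep)^dm$, so
\begin{equation}\label{E:palm}
\int\sum_{I\ni s}\frac{\mu(I^+)}{|I|^\al}\,\indic(s\text{ is }|I|\text{-good})\,dQ\le Cm.
\end{equation}

\medskip
\emph{Step 3: removing the goodness condition.} By \eqref{E:nu}, $\sB$ is the disjoint union of the families
$$
\sB_q=\{I\in\sB:2^{-q-1}C_0<\mu(I)|I|^{-\al}\le2^{-q}C_0\},\qquad q=0,1,\dots.
$$
Let $N_q(s)$ be the number of $I\in\sB_q$ containing $s$. Let $N_q'(\omega,s)$ be the number of these for which $s$ is $|I|$-good. The definition of $\sB$ and \eqref{E:palm} give
\begin{equation}\label{E:counts}
\sE_\sB\le C\sum_q2^{-q}\int N_q\,dQ,\qquad\sum_q2^{-q}\int N_q'\,dQ\le Cm.
\end{equation}

Fix $q$ and $\ell\ge1$. The set $\{N_q\ge\ell\}$ is the disjoint union of those $I\in\sB_q$ that have exactly $\ell-1$ strict ancestors in $\sB_q$. For each such $I$, apply Lemma \ref{L:good} to the lengths of $I$ and these ancestors, and let $F_I$ be the exceptional event. By Cauchy--Schwarz and \eqref{E:nu},
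$$
Q(N_q\ge\ell,\ N_q'<\kappa\ell)\le\sum_I\E[\nu(I)\indic_{F_I}]\le C\ell^{-2}\sum_I|I|^\al\le C2^q\ell^{-2}m,
$$
where the sums run over these intervals. The last step uses their disjointness and the bound $|I|^\al\le C2^q\mu(I)$. The left side is also at most $m$. Summing over $\ell$,
$$
\int N_q\,dQ\le\kappa^{-1}\int N_q'\,dQ+m\sum_{\ell\ge1}\big(1\wedge C2^q\ell^{-2}\big)\le\kappa^{-1}\int N_q'\,dQ+C2^{q/2}m.
$$
Multiply by $2^{-q}$, sum over $q$, and use \eqref{E:counts}. This gives $\sE_\sB\le Cm$.
\end{proof}

\section{Sets of zero capacity}\label{S:upper}

\begin{prop}\label{P:polar}
Let $h_0$ be any initial condition, and let $E\subset(0,\infty)$ be Borel with $\Capa_\al(E)=0$. Then almost surely $\sU_k(h_0)\cap E=\emptyset$.
\end{prop}

\begin{proof}
Fix disjoint compact intervals $J_i=[a_i,b_i]$, $1\le i\le k$, with rational endpoints. Put $m_i^t=\max_{J_i}\fh_t$. Call $t>0$ a \textbf{tie} if $m_1^t=\dots=m_k^t$ and $m_i^t>\max_{\partial J_i}\fh_t$ for all $i$. Every time in $\sU_k(h_0)$ is a tie for one of the countably many choices of intervals. So it suffices to show that $E$ almost surely contains no tie.

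We may assume that $E$ is compact. Indeed, if $E$ contains a tie with positive probability, then we can select one measurably, and its law charges a compact subset of $E$.

Take the coupling in Lemma \ref{L:couple}. Let $V_i^\pm$ be Bessel-$3$ processes started from $1$, independent of each other and of all the landscapes. For any $s$ with $m_i^s>\max_{\partial J_i}\fh_s$, define $f_i^s=\fh_s$ on $J_i$ and
$$
f_i^s(b_i+x)=m_i^s-\beta V_i^+(x/\beta^2)\quad(x\ge0),\qquad\text{where }\beta=m_i^s-\fh_s(b_i).
$$
Extend $f_i^s$ to the left of $a_i$ in the same way, using $V_i^-$.

Fix a rational $s>0$. By Theorem \ref{T:SV}, almost surely $\fh_s$ has a unique maximizer $Y_i$ over $J_i$, and $Y_i$ is interior to $J_i$. Set
$$
R_i^s=m_i^s-f_i^s(Y_i+\cdot),\qquad z^s=(m_k^s-m_i^s)_{1\le i\le d}.
$$
We claim that the law of $(z^s,R_1^s,\dots,R_k^s)$ is absolutely continuous with respect to the product of Lebesgue measure and $k$ copies of the law of $R$. By Theorem \ref{T:SV}, it is enough to check this when $\fh_s$ is a Brownian motion. In that case the $R_i^s$ are independent. Each is absolutely continuous with respect to $R$, by (B2) and the Markov and scaling properties of $R$. Given the increments on all the $J_i$, the increments across the gaps between the $J_i$ are independent Gaussians. So $z^s$ has a conditional density, and the claim follows.

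By Lemma \ref{L:couple}(i) and (ii), the landscapes $\sL_i(Y_i+\cdot,s+\cdot\,;Y_i+\cdot,s+\cdot)$ at positive times are independent of each other and of $(z^s,R_1^s,\dots,R_k^s)$. Let $X^s$ be the curve of Section \ref{S:volume} built from these landscapes and the $R_i^s$. Theorem \ref{T:volume}, Fubini's theorem and the claim show that almost surely $z^s\notin X^s((E-s)\cap[0,\infty))$. Consequently, almost surely there is no rational $s>0$ and no $t\in E\cap(s,\infty)$ for which the $k$ numbers
\begin{equation}\label{E:numbers}
\sup_{x,y}\ f_i^s(x)+\sL_i(x,s;y,t),\qquad1\le i\le k,
\end{equation}
are all equal.

Now suppose that $t\in E$ is a tie, and take rationals $s_n\uparrow t$. Then $\fh_{s_n}\to\fh_t$ and $f_i^{s_n}\to f_i^t$ locally uniformly, and $f_i^t<m_i^t$ outside $J_i$. The parameters $\beta$ stay bounded away from $0$ and $\infty$, and $\inf_{x\ge0}V_i^\pm(x)/(1+x)^{1/4}>0$. Hence $f_i^{s_n}(x)\le A-|x|^{1/4}/A$ for a random $A$. Apply Lemma \ref{L:local}(i) to $(\fh_{s_n},\sL)$ and Lemma \ref{L:local}(ii) to $(f_i^{s_n},\sL_i)$. Together with Lemma \ref{L:couple}(iii), these give for large $n$
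$$
m_i^t=\max_{x,y\in J_i}\fh_{s_n}(x)+\sL(x,s_n;y,t)=\sup_{x,y}\ f_i^{s_n}(x)+\sL_i(x,s_n;y,t).
$$
So the numbers \eqref{E:numbers} are all equal for $s=s_n$, an event of probability zero.
\end{proof}

\section{Sets of positive capacity}\label{S:lower}

In this section $k\in\{2,3\}$. We first work with $h_0=-R$ and write $\sT=\sT_{\ge k}(-R)$. We reveal $R$ one scale at a time, and show that each scale has a chance of producing a tie. Let $L=2d+1$, and for $n\in\Z$ let $\sG_n=\sigma(\sL,R|_{(-\infty,L^n]})$.

\begin{lemma}\label{L:trial}
There are $t_0,c>0$ such that for every compact $F\subset[0,t_0]$ there is an event $A\in\sG_1$ satisfying
$$
\P(\sT\cap F\ne\emptyset\mid\sG_1)\ge c\ \text{ on }A,\qquad\E\big[\P(A\mid\sG_0)\wedge\Capa_\al(F)\big]\ge c\Capa_\al(F).
$$
\end{lemma}

\begin{proof}
Let $J_i=[2i,2i+1]$ for $i\le d$, and let $J_k=[-1,1]$. Couple $\sL$ with $\sL_1,\dots,\sL_k$ as in Lemma \ref{L:couple}, independently of $R$. For $i\le d$, let $y_i$ be uniform on $J_i$ and let $R_i$ be a copy of $R$, all independent of everything else. Let $y_k=0$, and let $R_k$ be a two-sided Bessel-$3$ process that equals $R$ on $(-\infty,1]$ and is continued with fresh randomness. Then
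$$
M_i(t)=\sup_{x,y}\ -R_i(x-y_i)+\sL_i(x,0;y,t),\qquad1\le i\le k,
$$
are independent copies of $M$. Define $X$ from them as before, and put $Z=X(F)\cap(0,\infty)^d$.

Let $\Omega_0$ be the event that the following hold for all $i\le k$ and all $t\in(0,t_0]$:
\begin{enumerate}[label=(\alph*)]
\item $4\de\le R_i(x-y_i)\le1/\de$ for $x\in\partial J_i$;
\item $|M_i(t)|\le\de/2$;
\item $\sup_{x,y}-R_i(x-y_i)+\sL(x,0;y,t)$ equals $M_i(t)$ and is attained in $J_i\times J_i$;
\item $\sL(x,0;y,t)\le\de x^{1/4}/2$ for all $x\ge1$ and $y\in\R$.
\end{enumerate}
For any $\de$, conditions (b)--(d) almost surely hold for all small $t$, by \eqref{E:shape} and Lemmas \ref{L:local}(ii) and \ref{L:couple}(iii). So we can fix $\de$, and then $t_0$, such that $\P(\Omega_0)\ge1-1/(4k)$.

Permutations of the $M_i$ act on $\R^d$ by volume-preserving linear maps. They permute the $k$ cones on which a given $M_i$ is strictly smallest. These cones cover $\R^d$ up to a null set, and one of them is $(0,\infty)^d$. Hence $\vol Z\ge\vol X(F)/k$ with probability at least $1/k$. Combining this with Theorem \ref{T:volume} and Markov's inequality gives
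\begin{equation}\label{E:Z}
\P\big(\Omega_0,\ \vol Z\ge c\Capa_\al(F)\big)\ge1/(2k).
\end{equation}

Suppose that $\Omega_0$ holds and $z\in Z$. Then $z=X(t)$ for some $t\in F\setminus\{0\}$, and $z\in(0,\de]^d$ by (b). Say that a continuous function $\varphi$ on $(-\infty,L]$ \textbf{fits} $z$ if
$$
\varphi=R\text{ on }(-\infty,1],\qquad\varphi=z_i+R_i(\cdot-y_i)\text{ on }J_i,\qquad\varphi\ge2\de\text{ on }[2i-1,2i]
$$
for all $i\le d$. Extend such a $\varphi$ to $\R$ in any way with $\varphi(x)\ge\de x^{1/4}$ for $x\ge L$, and consider $-\varphi(x)+\sL(x,0;y,t)$. By (c), its supremum over $x\le1$ and $y\in\R$ is $M_k(t)$, attained with $y\in J_k$. Its supremum over $x\in J_i$ and $y\in\R$ is $M_i(t)-z_i=M_k(t)$, attained with $y\in J_i$. For all other $x$ we have $\varphi(x)\ge\de x^{1/4}$, so the value is at most $-\de/2\le M_k(t)$ by (d) and (b). Thus the fixed point started from $-\varphi$ has at least $k$ maximizers at time $t$.

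Let $\Pi(\sL,\varphi)$ be the probability that the fixed point has at least $k$ maximizers at some time in $F$, when $\varphi$ is continued beyond $L$ as a Bessel process and we start from its negative. A fitting path has $\varphi(L)\ge4\de$. By (B1) and the previous paragraph, there is a constant $c_1>0$ such that $\Pi(\sL,\varphi)\ge c_1$ whenever $\Omega_0$ holds and $\varphi$ fits some $z\in Z$. Define
$$
A=\{\Pi(\sL,R|_{(-\infty,L]})\ge c_1\}.
$$
This event has the first required property.

For the second, condition on $\sG_0$ and suppose $R(1)\in[4\de,1/\de]$. The law of $R|_{[1,L]}$ has density $\indic(B>0)B(L)/R(1)$ with respect to a Brownian motion $B$ started from $R(1)$ at time $1$. On fitting paths this density is at least $4\de^2$. We sample $B$ in three stages.
\begin{itemize}
\item First sample, on each $J_i$ with $i\le d$, the minimizer and the path relative to its minimum. By (B2), their joint density with respect to the law of $(y_i,R_i|_{J_i-y_i})_{i\le d}$ is at least $\de^{2d}$ when (a) holds.
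\item Next sample the vector $z$ of minima. Its conditional density is a product of $d$ Gaussian densities, and under (a) it is bounded below on $(0,\de]^d$.
\item Finally sample the Brownian bridges across the gaps $[2i-1,2i]$. Their endpoints are at least $4\de$, so they stay above $2\de$ with probability bounded below.
\end{itemize}
The resulting path fits $z$. Integrating over the three stages gives
$$
\P(A\mid\sG_0)\ge c\,\E[\indic_{\Omega_0}\vol Z\mid\sG_0].
$$
Now apply Jensen's inequality to the concave function $v\mapsto v\wedge\Capa_\al(F)$, and use \eqref{E:Z}.
\end{proof}

\begin{lemma}\label{L:uniform}
There is $c>0$ such that $\P(\sT\cap E\ne\emptyset)\ge c$ for every compact $E\subset[0,\infty)$ with $\Capa_\al(E)>0$.
\end{lemma}

\begin{proof}
For a measure $\mu$, let $U_\mu(s)=\int_{(s,\infty)}(t-s)^{-\al}\mu(dt)$. Take a measure of finite energy on $E$, and restrict it to a Borel set $S\subset E$ of positive measure on which its potential $U$ is bounded. Call the restriction $\mu$, and let $v=\sup_SU_\mu\in(0,\infty)$. For any Borel set $B$ we have $\sI_\al(\mu|_B)\le2v\mu(B)$. Hence $\Capa_\al(E\cap B)\ge\mu(B)/(2v)$.

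Choose $s\in S$ with $U_\mu(s)\ge v/2$. For $n\in\Z$, set
$$
F_n=\big(L^{-3n/2}(E-s)\big)\cap[0,t_0],\qquad w_n=\Capa_\al(F_n).
$$
Then
$$
\sum_{n\in\Z}w_n\ge\frac1{2v}\sum_{n\in\Z}L^{-3n\al/2}\mu\big([s,s+t_0L^{3n/2}]\big)\ge\frac{cU_\mu(s)}{v}\ge\frac c2.
$$
So there is a finite set of indices on which the $w_n$ sum to some $w\ge c_2$, where $c_2>0$ does not depend on $E$. We use only these indices.

By Theorem \ref{T:stat}, it suffices to bound the probability that $\sT$ meets $E-s$. Lemma \ref{L:trial} and scaling give events $A_n\in\sG_{n+1}$ such that $\E[\P(A_n\mid\sG_n)\wedge w_n]\ge cw_n$, and such that on $A_n$ the set $\sT$ meets $E-s$ with conditional probability at least $c$ given $\sG_{n+1}$. Let $p=\P(\bigcup_nA_n)$. Decomposing according to the first $A_n$ that occurs,
$$
p=\sum_n\E\big[\P(A_n\mid\sG_n)\,\indic(\text{no }A_j\text{ with }j<n\text{ occurs})\big]\ge cw-pw.
$$
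Hence $p\ge cc_2/(1+c_2)$. The same decomposition shows that $\sT$ meets $E-s$ with probability at least $cp$.
\end{proof}

\begin{prop}\label{P:hit}
Let $h_0$ be any initial condition, and let $E\subset(0,\infty)$ be Borel with $\Capa_\al(E)>0$. Then almost surely $\sU_k(h_0)\cap E\ne\emptyset$. If \eqref{E:max} holds, then also $\sT_{\ge k}(h_0)\cap E\ne\emptyset$ almost surely.
\end{prop}

\begin{proof}
By inner regularity we may assume that $E$ is compact. A probability measure $\mu$ of finite energy on $E$ has no atoms, so there is $s\in E$ with $\mu((s,s+\ep])>0$ for all $\ep>0$. Let $H$ be the event that $\sT\cap(E-s)$ contains a sequence $t_n\downarrow0$. Applying Lemma \ref{L:uniform} to $(E-s)\cap[0,\ep]$ and letting $\ep\to0$ shows that $\P(H)>0$.

For $\de>0$, let $H_\de$ be the event that there are $t_n\downarrow0$ in $E-s$ for which
$$
y\mapsto\max_{|x|\le\de}-R(x)+\sL(x,0;y,t_n)
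$$
has at least $k$, but finitely many, maximizers over $[-\de,\de]$. The function $-R$ almost surely satisfies \eqref{E:max}, so $\sT_{\ge5}(-R)=\emptyset$ by \cite[Theorem 1.3]{Dau}. Lemma \ref{L:local}(ii) then gives $H_\de=H$ almost surely.

Write $R=|W|$. For every $\de$, the event $H$ is therefore independent of the increments of $W$ outside $[-\de,\de]$ together with the landscape after time $\de$. As $\de\downarrow0$, these generate $W$ and $\sL$ on positive times, by continuity. So $H$ is independent of itself, and $\P(H_\de)=\P(H)=1$.

Now let $\fh$ start from $h_0$. For an integer $N\ge1$, let $Y$ be the maximizer of $\fh_s$ over $[-N,N]$. It is almost surely unique and interior. Let $\de>0$ be rational. By Theorem \ref{T:SV} and (B2), on the event $|Y|+\de<N$ the law of $\fh_s(Y)-\fh_s(Y+\cdot)$ on $[-\de,\de]$ is absolutely continuous with respect to that of $R$. The landscape after time $s$, recentred at $(Y,s)$, is independent of $\fh_s$. So on this event $H_\de$ almost surely holds for the recentred profile and landscape.

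Apply Lemma \ref{L:local}(i) with $J=[Y-\de,Y+\de]$. We obtain times $t\in E$, decreasing to $s$, at which $\fh_t$ has at least $k$, but finitely many, maximizers over $J$, all interior to $J$. These are strict local maxima, so $t\in\sU_k(h_0)$.

Under \eqref{E:max}, take $N$ so large that $Y$ is the unique global maximizer of $\fh_s$. By \eqref{E:decay} and continuity, all global maximizers of $\fh_t$ lie in $J$ when $t$ is close to $s$. Then $t\in\sT_{\ge k}(h_0)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:four}, \ref{T:main} and \ref{T:local}]
For $k\le4$, Theorem \ref{T:local} follows from Propositions \ref{P:polar} and \ref{P:hit}, since $\Capa_1(\R)=0$. In particular $\sU_4=\emptyset$ almost surely, which also covers $k\ge5$.

Assume \eqref{E:max}. By \cite[Theorem 1.3]{Dau}, almost surely the set of maximizers is finite at all times, so $\sT_{\ge k}\subset\sU_k$. This proves Theorem \ref{T:four}. With Proposition \ref{P:hit}, it also proves Theorem \ref{T:main} for $\sT_{\ge k}$, and hence for $\sT_k$ when $k\ge3$.

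It remains to show that $\sT_2$ almost surely meets $E$ when $\Capa_{1/3}(E)>0$. If $\Capa_{2/3}(E)=0$, this holds because $\sT_{\ge2}$ meets $E$ and $\sT_{\ge3}$ does not. Otherwise $\dim E\ge2/3$, so $E$ has a compact subset $E'$ of positive and finite $1/2$-dimensional Hausdorff measure \cite[Chapter 8]{Mat}. Then $\Capa_{1/3}(E')>0=\Capa_{2/3}(E')$, and the first case applies to $E'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:dim}]
We use the stochastic codimension method; see \cite[Chapter 9]{MP}. For $\beta\in(0,1)$, let $\Gamma$ be the union of independent dyadic fractal percolation sets with retention probability $2^{-\beta}$, one in each interval $[n,n+1]$. Take $\Gamma$ independent of $\fh$. By a theorem of Hawkes, a Borel set $B$ almost surely misses $\Gamma$ if $\dim B<\beta$, and meets $\Gamma$ with positive probability if $\dim B>\beta$. Moreover, the essential supremum of $\dim(B\cap\Gamma)$ is $(\dim B-\beta)^+$.

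If $\beta<\dim E-\al$, then $\Capa_\al(E\cap\Gamma)>0$ with positive probability. By Theorem \ref{T:main} and Fubini's theorem, for almost every $\fh$ the set $\sT_k\cap E$ meets $\Gamma$ with positive probability. So $\dim(\sT_k\cap E)\ge\beta$.

If $\beta>\dim E-\al$, then $\Capa_\al(E\cap\Gamma)=0$ almost surely. So $\sT_k\cap E$ almost surely misses $\Gamma$, and $\dim(\sT_k\cap E)\le\beta$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{L:couple}}

We follow the approach of \cite[Appendix A]{Dau}. In Poisson last passage percolation, $d(x,s;y,t)$ is the largest number of Poisson points on the graph of a path from $(x,s)$ to $(y,t)$ with a prescribed Lipschitz bound. By \cite[Corollary 13.12]{DV}, there are centred and rescaled versions $d^n$ that can be coupled to converge locally uniformly to $\sL$. In this coupling, the graphs of $d^n$-geodesics with convergent endpoints are precompact in the Hausdorff topology, and their limits are graphs of $\sL$-geodesics. For fixed endpoints, the $\sL$-geodesic is almost surely unique \cite[Theorem 12.1]{DOV}.

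Choose $\de>0$ so that the open $\de$-neighbourhoods $O_i$ of the $J_i$ are disjoint. For each $n$, take independent Poisson processes $P^n_1,\dots,P^n_k$. Let $P^n_0$ equal $P^n_i$ on each strip $O_i\times\R$, and equal a further independent Poisson process elsewhere. Let $d^n_0,\dots,d^n_k$ be the resulting passage times. For each rational $u=(x,s;y,t)$, choose a $d_i^n$-geodesic with graph $\gamma^n_{i,u}$.

If $\gamma^n_{0,u}$ and $\gamma^n_{i,u}$ both lie in $O_i\times\R$, then $d^n_0(u)=d^n_i(u)$, because a path in that strip has the same weight in both environments. As the strip is open, this implication is a closed condition on the passage times and graphs.

The countable family $(d^n_i(u),\gamma^n_{i,u})_{i,u}$ is tight. A subsequential limit gives landscapes $\sL=\sL_0,\sL_1,\dots,\sL_k$ together with their geodesics between rational points. Properties (i) and (ii) pass to the limit. So does the closed condition: for rational $u$, we have $\sL(u)=\sL_i(u)$ whenever both geodesics stay in $O_i\times\R$.

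Let $x,y\in J_i$ and $0\le s<t\le T$. Suppose that a geodesic in either landscape from $(x,s)$ to $(y,t)$ visits a point $(z,r)$ with $z\in\partial O_i$. Length is additive along the geodesic, while
$$
\frac{(x-z)^2}{r-s}+\frac{(z-y)^2}{t-r}\ge\frac{(|x-z|+|z-y|)^2}{t-s}\ge\frac{(x-y)^2+4\de^2}{t-s}.
$$
By (L4), the ratio $4\de^2/(t-s)$ is therefore at most a random constant that does not depend on $x,y,s,t$. Hence no such visit occurs when $t-s$ is small. This proves (iii) for rational $u$, and continuity extends it to all $u$. \qed

\end{document}
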